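\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf The probability of covering a manifold,\\ down to the optimal density}
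\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ independent uniform points in a compact $d$-dimensional Riemannian manifold $A$ of unit volume, with or without boundary, and let $R_n$ be the least radius for which the balls around these points cover $A$. The known limit laws describe $\Pr[R_n\le r_n]$ when the total volume $\Lambda_n$ of the balls lies in a bounded window at a location of order $\log n$. We find the asymptotics of $\log\Pr[R_n\le r_n]$ whenever $\Lambda_n$ is bounded away from, and above, the density of the thinnest covering of $\R^d$, and $\Lambda_n=o(n^{1/(d+1)})$. Multiple coverage is included.

For $d=2$ we evaluate the answer near the lower end of this range. If $\Lambda_n$ is $1+\eps$ times Kershner's constant $2\pi/\sqrt{27}$, then
\[
\lim_{n\to\infty}\Pr[R_n\le r_n]^{1/n}=e\,\eps^2\big(1-3\sqrt{2\eps}+o(\sqrt\eps)\big)\qquad\text{as }\eps\downarrow0 .
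\]
In a planar domain, the sample conditioned to cover is then locally close to a triangular lattice. The circumradii of its Delaunay triangles fall short of $r_n$ by exponentially distributed amounts of relative order $\eps$, while the angles deviate from $\pi/3$ by the larger order $\eps^{3/4}$, with an explicit constant.
\end{abstract}

\section{Introduction}

What is the probability that $n$ balls of radius $r$, with independent uniformly distributed centres in a space $A$, cover $A$? Equivalently, what is the distribution of the {\em coverage threshold} $R_n$, the least $r$ for which they do? When $A$ is a circle, Stevens \cite{Stevens} gave an exact formula. No such formula is known in dimension $d\ge2$, and work there has concentrated on the typical values of $R_n$ for large $n$.

Suppose $A$ has unit volume, and write $\Lambda=n\omega_dr^d$, where $\omega_d$ is the volume of the unit ball. Hall \cite{Hall} and Janson \cite{Janson} showed that, in the absence of boundary effects, the coverage probability passes from near $0$ to near $1$ in a bounded window around $\Lambda=\log n+(d-1)\log\log n$, where it follows a Gumbel law. Penrose \cite{Pen} found the window and the limit law for Euclidean domains with boundary. Penrose and Yang \cite{PY} did the same for manifolds with boundary, partly because coverage allows the topology of $A$ to be recovered from the sample \cite{NSW}. Tail bounds in more general spaces are given in \cite{RS}.

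Below the window these limit laws say only that the probability tends to zero. Coverage remains possible, however, until $\Lambda$ drops to a constant, the density of the thinnest covering of $\R^d$ by equal balls. For $d=2$, Kershner \cite{Kershner} showed that this constant is $2\pi/\sqrt{27}$, attained by the triangular lattice. Thus the random and the deterministic covering problems sit at the two ends of a range of densities. It is natural to ask how likely coverage is in between, and what a typical covering looks like there.

This article addresses both questions. First we determine the logarithm of the coverage probability, up to a factor $1+o(1)$, on any compact manifold with boundary, from just above the optimal density to far above the Gumbel window. It is the sum of an explicit boundary term and a volume term $nI(\Lambda)$, where the function $I$ does not depend on $A$.

Our main results concern the lower end of the range when $d=2$. We obtain three terms of the expansion of $I$ at Kershner's density, with all constants in closed form. The third term is of the order of the {\em square root} of the excess density $\eps$. We also show that conditioning on coverage turns the uniform sample, locally, into a crystal. Its root mean square shear has order $\eps^{3/4}$, although the room available at each point is only of order $\eps$. Both exponents come from the sliding of lattice rows. To our knowledge neither the expansion nor these exponents have appeared before, even as predictions.

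There is a general theory of large deviations for functionals of Poisson and binomial point processes at constant density; see \cite{GZ,HJT,HW,HP}. Our proof that $I$ exists is in the spirit of that theory and of the thermodynamic limit \cite{Ruelle}. Such arguments do not evaluate the rate. The closest analogue of our expansion is the free energy of hard discs near close packing, studied by Salsburg and Wood \cite{SW} and by Stillinger et al.\ \cite{SSK}. The leading logarithm there is the same as ours, and in \cite{SSK} the constant term is estimated numerically.

\section{Statement of results}

\subsection{Mathematical framework}

Let $d\ge2$ and $k\in\N$ be fixed. Let $A$ be a compact connected $d$-dimensional $C^2$ manifold with a $C^1$ Riemannian metric. Its boundary $\partial A$ may be empty. Write $v$ for the Riemannian volume and $|\partial A|$ for the surface measure of the boundary, and scale the metric so that $v(A)=1$. Let $\dist$ be the geodetic distance in $A$. If $A$ is a $C^2$ submanifold of a larger manifold or of a Euclidean space, the distance in that space may be used instead.

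Let $X_1,X_2,\ldots$ be independent points of $A$ with a common density $f$, and put $\X_n:=\{X_1,\ldots,X_n\}$. Except in Proposition \ref{p:LD} and its proof we take $f\equiv1$. A point set {\em covers} a set $D$ {\em at radius $r$} if every point of $D$ is within distance $r$ of at least $k$ of its points. In $\R^d$, the radius is $1$ unless we say otherwise. Set
\[
R_{n,k}:=\inf\{r>0:\X_n\text{ covers }A\text{ at radius }r\},\qquad R_n:=R_{n,1}.
\]
Given radii $r_n>0$, put $\Lambda_n:=n\omega_dr_n^d$, where $\omega_d:=\pi^{d/2}/\Gamma(1+d/2)$. Let $\Po_t:=\X_{Z_t}$, where $Z_t$ is an independent Poisson variable of mean $t$.

Let $N(\ell)$ be the least number of points, with repetition allowed, that cover $[0,\ell]^d$. The optimal $k$-fold covering density of $\R^d$ is
\[
\theta_{d,k}:=\lim_{\ell\to\infty}\omega_d\ell^{-d}N(\ell).
\]
We abbreviate $\theta_{2,1}=2\pi/\sqrt{27}$ to $\theta$.

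For $z>0$ let $\cH_z$ be a Poisson process in $\R^d$ of intensity $z/\omega_d$. Put $H(t):=1-t+t\log t$, and define
\begin{align}
F(z)&:=-\lim_{\ell\to\infty}\omega_d\ell^{-d}\log\Pr[\cH_z\text{ covers }[0,\ell]^d];\label{e:F}\\
I(\lambda)&:=\lambda^{-1}\sup_{z>0}\{F(z)-zH(\lambda/z)\},\qquad\lambda>\theta_{d,k}.\label{e:I}
\end{align}
The limit exists by Lemma \ref{l:F} below. Both functions depend only on $d$ and $k$. Finally, set
\begin{gather*}
c_d:=\frac1{d!}\Big(\frac{\sqrt\pi\,\Gamma(1+d/2)}{\Gamma((d+1)/2)}\Big)^{d-1},\qquad a_{d,k}:=\frac{c_d}{(k-1)!},\\
b_{d,k}:=\frac{c_{d-1}}{(k-1)!}\,2^{2-d-k}\,\omega_{d-1}^{2d-3}(\omega_d\omega_{d-2})^{1-d}.
\end{gather*}
For example, $a_{2,1}=1$ and $b_{2,1}=1/\pi$. We write $x\sim y$ if $x/y\to1$, and $|D|$ for the Lebesgue measure of a Euclidean set $D$. Let $\bH:=\R^{d-1}\times[0,\infty)$.

\subsection{Main results}

We begin with the result for general $d$ and $k$.

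\begin{theo}\label{t:all}
The function $I$ is finite, positive, continuous and nonincreasing on $(\theta_{d,k},\infty)$, and $I(\lambda)\sim a_{d,k}\lambda^{d+k-2}e^{-\lambda}$ as $\lambda\to\infty$. If $\liminf\Lambda_n>\theta_{d,k}$ and $\Lambda_nr_n\to0$, then
\begin{equation}\label{e:all}
-\log\Pr[R_{n,k}\le r_n]\sim nI(\Lambda_n)+b_{d,k}|\partial A|\,r_n^{1-d}\Lambda_n^{d+k-2}e^{-\Lambda_n/2}.
\end{equation}
If $\limsup\Lambda_n<\theta_{d,k}$, then $\Pr[R_{n,k}\le r_n]=0$ for all large $n$.
\end{theo}

\begin{remk}
The condition $\Lambda_nr_n\to0$ says that $\Lambda_n=o(n^{1/(d+1)})$. When the right side of \eqref{e:all} has a finite positive limit, the theorem reduces to the limit law \cite[Theorem 2.1]{PY} for coverage of all of $A$; our proof uses the flat case of that law. When the right side tends to zero, it is asymptotic to $\Pr[R_{n,k}>r_n]$. If $\partial A\ne\varnothing$ and $\Lambda_n=c\log n$, the volume term dominates for $c<2/d$ and the boundary term for $c>2/d$.
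\end{remk}

The next result evaluates the volume term near the optimal density. By Theorem \ref{t:all}, it applies to every compact surface.

\begin{theo}\label{t:edge}
Let $d=2$ and $k=1$. As $\eps\downarrow0$,
\begin{equation}\label{e:edge}
I((1+\eps)\theta)=2\log(1/\eps)-1+3\sqrt{2\eps}+o(\sqrt\eps).
\end{equation}
\end{theo}

\begin{remk}
By Stevens' formula, $n$ equal random arcs of total length $1+\eps$ cover a circle of length $1$ with probability $\eps^{n-1}$, provided $\eps\le1/(n-1)$. The first two terms of \eqref{e:edge} say that the planar counterpart of the factor $\eps$ per point is $e\eps^2$.
\end{remk}

Our third result describes the sample on the event of coverage. For a triangle $T$ with angles $\vartheta_1,\vartheta_2,\vartheta_3$, let $R(T)$ be its circumradius, and put
\[
\psi(T):=\tfrac13\textstyle\sum_{i=1}^3(\vartheta_i-\pi/3)^2 .
\]

\begin{theo}\label{t:crystal}
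Let $d=2$ and $k=1$, and suppose $A\subset\R^2$, with the Euclidean distance. Let $\Lambda_n=(1+\eps)\theta$, and let $\cT_n$ be the set of Delaunay triangles $T$ of $\X_n$ with $R(T)\le r_n$. Let $\eta>0$ and let $\phi:[0,\infty)\to\R$ be bounded and continuous. For every sufficiently small fixed $\eps>0$, the following inequalities hold with conditional probability tending to $1$ as $n\to\infty$, given $R_n\le r_n$:
\begin{gather}
\Big|\frac{\#\cT_n}{2n}-1\Big|\le\eta;\qquad
\Big|\frac1{2n\eps^{3/2}}\sum_{T\in\cT_n}\psi(T)-\frac{3\sqrt2}8\Big|\le\eta;\label{e:angles}\\
\Big|\frac1{2n}\sum_{T\in\cT_n}\phi\Big(\frac{1-R(T)^2/r_n^2}{\eps}\Big)-\int_0^\infty\phi(x)e^{-x}dx\Big|\le\eta.\label{e:radii}
\end{gather}
\end{theo}

\begin{remk}
An area count shows that {\em every} covering of density $(1+\eps)\theta$ has $\psi$ of average $O(\eps)$, and a sheared lattice attains this order. Moving the points of the triangular lattice independently, as far as coverage permits, gives order $\eps^2$. By \eqref{e:angles}, a uniformly random covering lies strictly between the two. Theorem \ref{t:crystal} is about local structure. We do not prove long-range orientational order, nor that $I$ fails to be analytic at some density.
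\end{remk}

\subsection{Non-uniform samples}

The case of Theorem \ref{t:all} in which $\Lambda_n$ is bounded comes from the following result, which allows a general density.

\begin{prop}\label{p:LD}
Suppose $f$ is continuous and strictly positive on $A$, and $\Lambda_n\to\lambda\in(\theta_{d,k},\infty)$. Then $-n^{-1}\log\Pr[R_{n,k}\le r_n]\to J(\lambda)/\lambda$, where
\[
J(\lambda):=\sup_{z>0}\Big\{\int_AF(zf)\,dv-zH(\lambda/z)\Big\}.
\]
The function $J$ is finite, positive and continuous on $(\theta_{d,k},\infty)$.
\end{prop}

\subsection{Overview of proofs}

For Theorem \ref{t:all} we tile $A$ by almost Euclidean cubes whose side is a large multiple of $r_n$. Independence bounds the coverage probability from above, and the Harris inequality for increasing events of a Poisson process \cite[Theorem 20.4]{LP} bounds it from below. This occupies Sections \ref{s:tile}--\ref{s:all}.

Theorems \ref{t:edge} and \ref{t:crystal} are proved in Section \ref{s:plane}. Scale so that the discs have radius $1$. Coverage then means that each Delaunay triangle has nonnegative {\em slack} $s=1-R^2$. As in the classical treatment of Kershner's theorem \cite{FT}, the excess density is the average amount by which a triangle falls short of the largest possible area. This amount is $s$ plus a term quadratic in the shear.

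There are two triangles per point, so the slacks can serve as coordinates. Treating them as independent exponential variables of mean $\eps$ gives the first two terms of \eqref{e:edge}. In the language of \cite{Lub} the constraints are isostatic, and such lattices tend to have soft modes along straight lines. Here, along each strip of the lattice, one component of the deformation gradient performs a random walk whose steps are the slacks with alternating signs. (When all slacks vanish, this is the constancy of edge directions along a train track of a rhombic tiling \cite{KS}.) Holding these walks at variance $\sigma^2$ costs, per triangle, entropy $9\eps^2/(8\sigma^2)$, and the resulting shear costs a further $\sigma^2/\eps$. Minimizing the sum gives $\sigma^2$ of order $\eps^{3/2}$, and the third term of \eqref{e:edge}.

To bound the probability from below, we grow a random covering one point at a time, by a rule that preserves a product Gaussian law exactly. This resembles the Burke property of stationary growth models \cite{BCS}. To bound it from above, we insert into the configuration integral a bounded factor that telescopes along the strips. It acts as a trial ground state for a harmonic oscillator, and reduces the problem to one estimate on a block of fixed size. A separate argument shows that lattice defects do not contribute.

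\section{Tiling the manifold by almost Euclidean cubes}\label{s:tile}

In a chart that maps $\partial A$ into $\partial\bH$, the Riemannian metric is locally Lipschitz. Hence, given $x\in A$ and small $\rho>0$, we can compose the chart with a linear map preserving $\bH$ so that, within distance $\rho$ of $x$, distances and volumes agree with the Euclidean ones up to a factor $1+O(\rho)$. This bound, and the norms of the linear map and its inverse, are uniform in $x$. For the ambient distances, see \cite[Lemma 3.1 and Remark 3.4]{PY}. We use nothing else about the geometry. The two-scale subdivision below is also taken from \cite{PY}.

\begin{lemm}[Tiling]\label{l:tile}
Fix $\ell\ge8$ and a sign $+$ or $-$. Let $r\to0$, and let $\Lambda=\Lambda(r)\ge1$ satisfy $\Lambda r\to0$. Then $A$ is a finite union of sets, called tiles, with the following properties.

(a) Each tile is the preimage of $[0,\ell]^d$ under a chart. The image of the chart is either $(-2,\ell+2)^d$ (an interior tile) or $(-2,\ell+2)^d\cap\bH$ (a boundary tile). In the chart, $v$ has density $r^d(1+o(1/\Lambda))$, uniformly over the tiles.

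(b) For the sign $-$, points at distance at most $1$ in the chart are at distance at most $r$ in $A$. For the sign $+$, if $x$ is in the tile and $\dist(x,y)\le r$, then $y$ is in the chart, at distance at most $1$ from $x$ there.

(c) Some of the tiles, called principal, have disjoint interiors. There are $(1+o(1))(\ell r)^{-d}$ principal interior tiles and $(1+o(1))|\partial A|(\ell r)^{1-d}$ principal boundary tiles. The others consist of $o(r^{-d})$ interior tiles and $o(r^{1-d})$ boundary tiles.
\end{lemm}

\begin{proof}
Put $\rho:=(r/\Lambda)^{1/2}$, so that $r=o(\rho)$ and $\rho=o(1/\Lambda)$. Split $A$ into finitely many pieces, each with closure inside a chart, whose boundaries relative to $A$ have zero volume and meet $\partial A$ in a set of zero surface measure. In each chart, keep those cubes of the grid of side $\rho$ that lie in the piece. To each of them apply the linear map described above, obtaining a parallelepiped. Inside this, take the cubes of the grid of side $\ell r(1\pm C\rho)$, where $C$ is a large constant. After rescaling, these are the principal tiles, and they satisfy (a) and (b).

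A point in no principal tile is within $O(\rho)$ of the boundary of a piece, or within $O(r)$ of a face of a parallelepiped that does not lie in $\partial A$. The set of points satisfying one of these two conditions has volume $o(1)$, and meets $\partial A$ in surface measure $o(1)$. This gives the numbers of principal tiles. It also shows that a maximal $r$-separated subset of the leftover region has $o(r^{-d})$ points, of which $o(r^{1-d})$ are within $\ell r$ of $\partial A$. The ball of radius $r$ about each such point fits inside one further tile, which can be taken to be interior unless the point is within $\ell r$ of $\partial A$.
\end{proof}

\section{Proof of Proposition \ref{p:LD}}\label{s:LD}

For $\ell\ge8$, define
\begin{align*}
F^-_\ell(z)&:=-\omega_d\ell^{-d}\log\Pr[\cH_z\text{ covers }[1,\ell-1]^d];\\
F^+_\ell(z)&:=-\omega_d\ell^{-d}\log\Pr[\cH_z\cap[0,\ell]^d\text{ covers }[0,\ell]^d].
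\end{align*}
Both events depend only on $\cH_z\cap[0,\ell]^d$. Let $m_\ell(z)$ be the conditional mean of $\omega_d\ell^{-d}\#(\cH_z\cap[0,\ell]^d)$, given the second event. All three functions are continuous in $z$.

\begin{lemm}[The Poisson rate]\label{l:F}
The limit \eqref{e:F} exists. It is positive and nonincreasing in $z$, and for a constant $C=C(d,k)$,
\begin{equation}\label{e:sand}
F^-_\ell(z)\le F(z)\le F_\ell^+(z)\le F^-_\ell(z)+C(1+\log^+(1/z))/\ell .
\end{equation}
For every parallelepiped $P$,
\begin{equation}\label{e:para}
F(z)\le-\omega_d|P|^{-1}\log\Pr[\cH_z\text{ covers }P].
\end{equation}
Given $\lambda>\theta_{d,k}$, we have $F(z)\le\lambda\log(1/z)+O(1)$ as $z\downarrow0$, and $m_\ell(0+)<\lambda$ for all large $\ell$.
\end{lemm}

\begin{proof}
Packing cubes of side $\ell$ into a cube of side $L$, and using independence, gives $\liminf_{L\to\infty}F_L^-\ge F^-_\ell>0$. So the limit exists and equals $\sup_\ell F^-_\ell$. Monotonicity is clear. Covering a large cube by translates of $P$ and using the Harris inequality gives \eqref{e:para}, and hence $F\le F_\ell^+$. If $[1,\ell-1]^d$ is covered, and each of $O(\ell^{d-1})$ small cubes filling the rest of $[0,\ell]^d$ contains $k$ points, then $[0,\ell]^d$ is covered by its own points. The Harris inequality now gives the last part of \eqref{e:sand}.

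Let $j$ be the least number of uniform points in $[0,\ell]^d$ that cover this cube with positive probability. Take an optimal covering of $[0,\ell+1]^d$, project the centres onto that cube, and shrink it to $[0,\ell]^d$. The result still covers after small perturbations, so $j\le N(\ell+1)$. As $z\downarrow0$ we have $F_\ell^+(z)=\omega_d\ell^{-d}j\log(1/z)+O(1)$ and $m_\ell(z)\to\omega_d\ell^{-d}j$. The last assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:LD}]
We have $zH(\lambda/z)=z-\lambda+\lambda\log(\lambda/z)$. So $J(\lambda)$ is finite by the last part of Lemma \ref{l:F}, and taking $z=\lambda$ shows that it is positive. The function $J(\lambda)+\lambda\log\lambda$ is a supremum of affine functions, so $J$ is continuous. Write $V:=n/\Lambda_n$ and $P_n:=\Pr[R_{n,k}\le r_n]$.

For the upper bound, fix $z$ and $\ell$, and take the tiling with sign $+$ and $r=r_n$. If $\Po_{zV}$ covers $A$, then in each principal tile the points of that tile cover $[1,\ell-1]^d$. By independence and the uniform continuity of $f$,
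\[
\Pr[Z_{zV}=n]\,P_n\le\exp\Big(-V\int_AF^-_\ell(zf)\,dv+o(V)\Big).
\]
By Stirling's formula, $\log\Pr[Z_{zV}=n]=-VzH(\lambda/z)+o(V)$. Letting $\ell\to\infty$ and optimizing over $z$ gives $\liminf(-V^{-1}\log P_n)\ge J(\lambda)$.

For the lower bound, fix $\theta_{d,k}<\lambda_1<\lambda_2<\lambda$ and a large $\ell$. The Harris inequality gives $m_\ell(z)\ge z$. So by Lemma \ref{l:F} there exists $z\le\lambda_1$ with $\int_Am_\ell(zf)\,dv=\lambda_1$. Take the tiling with sign $-$, and choose a point $x_i$ in the $i$th principal tile. By thinning $\Po_{zV}$ we obtain independent copies of $\cH_{z_i}\cap[0,\ell]^d$ in the charts of these tiles, where $z_i=zf(x_i)(1-o(1))$ uniformly in $i$. The unused points are independent of these copies, and their mean number is $o(V)$.

Let $\cG$ be the event that every copy covers its cube. Then
\[
-\log\Pr[\cG]=V\int_AF^+_\ell(zf)\,dv+o(V).
\]
Given $\cG$, the sizes of the copies are independent with bounded variance, so $Z_{zV}/V\to\lambda_1$ in conditional probability. Put $n':=\lfloor\lambda_2V\rfloor$, and let $P'$ be the probability that $\X_{n'}$ covers all the principal tiles at radius $r_n$. For large $n$,
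\[
\tfrac12\Pr[\cG]\le\Pr[\cG\cap\{Z_{zV}\le n'\}]\le P'\,\Pr[Z_{zV}\le n'].
\]
To gain the large deviation factor we use also the lower bound on $Z_{zV}$. For any fixed $\lambda_0<\lambda_1$, the same argument gives
\[
\tfrac12\Pr[\cG]\le P'\,\Pr[\lambda_0V\le Z_{zV}\le n'].
\]
Since $z\le\lambda_1$, the Chernoff bound for the upper tail of $Z_{zV}$, with $\lambda_0\uparrow\lambda_1$, yields
\begin{equation}\label{e:Pprime}
\limsup(-V^{-1}\log P')\le\int_AF^+_\ell(zf)\,dv-zH(\lambda_1/z).
\end{equation}
(If $z=\lambda_1$ the last term is zero and no tail bound is needed.)

We must bound the right side of \eqref{e:Pprime}, allowing for the dependence of $z$ on $\ell$. By \eqref{e:sand}, it is at most
\[
\Big\{\int_AF(zf)\,dv-zH(\lambda_1/z)\Big\}+C'(1+\log^+(1/z))/\ell .
\]
The term in braces is at most $J(\lambda_1)$. By Lemma \ref{l:F}, applied with a number between $\theta_{d,k}$ and $\lambda_1$, it is also at most $C''-c\log^+(1/z)$ for some $c>0$. Hence the supremum of the displayed expression over $z\le\lambda_1$ has upper limit at most $J(\lambda_1)$ as $\ell\to\infty$.

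It remains to cover the other tiles, using the last $n-n'$ sample points. For this it is enough that each of $o(V)$ specified sets, each of probability at least a constant times $1/V$, receives $k$ points. By the Harris inequality, a Poisson sample of mean size $(n-n')/2$ achieves this with probability $e^{-o(V)}$. Since $n-n'$ is of order $V$, the chance that this sample has more than $n-n'$ points is exponentially small in $V$. So $P_n\ge P'e^{-o(V)}$. Letting $\ell\to\infty$ and then $\lambda_1\uparrow\lambda$ gives $\limsup(-V^{-1}\log P_n)\le J(\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{t:all}}\label{s:all}

Define
\[
\alpha(z):=a_{d,k}\omega_d^{-1}z^{d+k-1}e^{-z},\qquad\beta(z):=b_{d,k}z^{d+k-2}e^{-z/2}.
\]
We use two known limit laws in flat space. As $z\to\infty$, with $L=L(z)$,
\begin{align}
\Pr[\cH_z\text{ covers }[0,L]^d]&\to e^{-1}&&\text{if }L^d\alpha(z)=1;\label{e:HJ}\\
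\Pr[\cH_z\cap\bH\text{ covers }[0,L]^{d-1}\times[0,1]]&\to e^{-1}&&\text{if }L^{d-1}\beta(z)=1.\label{e:PY}
\end{align}
The first is the Hall--Janson theorem, in the form \cite[Proposition 3.4]{Pen}. The second is \cite[Proposition 6.15]{PY}, applied to a unit cube resting on a flat part of the boundary; see also \cite[Lemma 7.4]{Pen}. Those results are stated for radius $1/L$ and intensity $t=zL^d/\omega_d$. To convert, note that $z\sim\log t$ in \eqref{e:HJ} and $z\sim(2-2/d)\log t$ in \eqref{e:PY}, and that the constant $c_{d,k}$ of \cite{Pen,PY} equals $b_{d,k}\omega_d^{1-1/d}(2-2/d)^{d+k-3+1/d}$.

Let $u_\ell(z)$ be the probability that $\cH_z$ fails to cover $[0,\ell]^d$, and let $u'_\ell(z)$ be the same probability for $\cH_z\cap\bH$.

\begin{lemm}[Failure probability for a fixed cube]\label{l:hole}
For fixed $\ell\ge1$, as $z\to\infty$,
\[
\ell^d-o(1)\le\frac{u_\ell(z)}{\alpha(z)}\le(\ell+2)^d+o(1),\qquad
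\ell^{d-1}-o(1)\le\frac{u'_\ell(z)}{\beta(z)}\le(\ell+2)^{d-1}+o(1).
\]
\end{lemm}

\begin{proof}
By the Harris inequality, the probability in \eqref{e:HJ} is at least $(1-u_\ell)^{\lceil L/\ell\rceil^d}$. By independence, it is at most $(1-u_\ell)^{\lfloor L/(\ell+2)\rfloor^d}$. This proves the first statement. In the same way, \eqref{e:PY} gives the second statement with $[0,\ell]^{d-1}\times[0,1]$ in place of $[0,\ell]^d$. The rest of $[0,\ell]^d$ fails to be covered by $\cH_z\cap\bH$ with probability at most $u_\ell(z)=o(\beta(z))$.
\end{proof}

\begin{lemm}[Diverging density]\label{l:div}
Suppose $\Lambda_n\to\infty$ and $\Lambda_nr_n\to0$. Put $\Psi(z):=r_n^{-d}\alpha(z)+|\partial A|r_n^{1-d}\beta(z)$. Then $-\log\Pr[R_{n,k}\le r_n]\sim\Psi(\Lambda_n)$.
\end{lemm}

\begin{proof}
Write $r=r_n$ and $\Lambda=\Lambda_n$. Fix $x\in[-\frac14,\frac14]$, and put $z:=\Lambda+x$. Let $P(x)$ be the probability that $\Po_{nz/\Lambda}$ covers $A$ at radius $r$. By Lemma \ref{l:tile}(a), in the chart of any tile this process lies between copies of $\cH_{z-o(1)}$ and $\cH_{z+o(1)}$. A change of $o(1)$ in $z$ multiplies $\alpha$ and $\beta$ by $1+o(1)$.

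Apply the Harris inequality and Lemma \ref{l:hole} to all the tiles of the tiling with sign $-$. This gives $-\log P(x)\le(1+o(1))(1+2/\ell)^d\Psi(z)$. Now take the tiling with sign $+$. Coverage of $A$ implies that each principal tile covers, with its own points, the cube $[1,\ell-1]^d$ (for an interior tile) or $[1,\ell-1]^{d-1}\times[0,\ell-2]$ (for a boundary tile). By independence, $-\log P(x)\ge(1-o(1))(1-2/\ell)^d\Psi(z)$. Since $\ell$ is arbitrary,
\begin{equation}\label{e:Po}
-\log P(x)\sim\Psi(\Lambda+x).
\end{equation}

Let $x>0$. By monotonicity and the Chernoff bound, there exists $c>0$ with
\[
P(-x)-e^{-cn/\Lambda^2}\le\Pr[R_{n,k}\le r]\le P(x)+e^{-cn/\Lambda^2}.
\]
We have $\Psi(\Lambda)=o(n/\Lambda^2)$. Also $\Lambda^3\le\Lambda^{d+1}=n\omega_d(\Lambda r)^d=o(n)$, so that $\log(1/\Psi(\Lambda))\le\Lambda+O(1)=o(n/\Lambda^2)$. Hence
\[
e^{-cn/\Lambda^2}=o\big(\min(\Psi(\Lambda),1)\,e^{-3\Psi(\Lambda)}\big).
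\]
For large $n$, the ratios $\Psi(\Lambda\pm x)/\Psi(\Lambda)$ lie in $[e^{-2x},e^{2x}]$. The result follows from \eqref{e:Po} on letting $x\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
By Proposition \ref{p:LD} with $f\equiv1$, the function $I$ is finite, positive and continuous. It is nonincreasing because the coverage probability increases with the radius.

Let $\lambda_j\to\infty$, and take $A$ to be a flat torus. By Proposition \ref{p:LD} we can choose $n_j$ so large that, with $\Lambda_{n_j}=\lambda_j$, we have $\lambda_jr_{n_j}\to0$ and $-\log\Pr[R_{n_j,k}\le r_{n_j}]\sim n_jI(\lambda_j)$. Since $r_n^{-d}\alpha(\Lambda_n)=na_{d,k}\Lambda_n^{d+k-2}e^{-\Lambda_n}$, comparison with Lemma \ref{l:div} gives the asymptotics of $I$.

For general $A$, it suffices to prove \eqref{e:all} along subsequences on which $\Lambda_n$ has a limit in $(\theta_{d,k},\infty]$. If the limit is infinite, use Lemma \ref{l:div}. If it is finite, use Proposition \ref{p:LD}, noting that the boundary term is then $o(n)$.

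Finally, if $r_n\to0$, the tiling with sign $+$ (and $\Lambda=1$) shows that any covering of $A$ at radius $r_n$ has at least $(1-o(1))(\ell r_n)^{-d}N(\ell-2)$ points. Letting $\ell\to\infty$ gives the last assertion.
\end{proof}

\section{Proof of Theorems \ref{t:edge} and \ref{t:crystal}}\label{s:plane}

From now on $d=2$ and $k=1$. We identify $\R^2$ with $\C$ and use discs of radius $1$.

\subsection{Nearly equilateral triangles}

Let $\Delta:=3\sqrt3/4$ be the area of an equilateral triangle of circumradius $1$, so that $\theta=\pi/(2\Delta)$. For a triangle $T$, set
\[
s(T):=1-R(T)^2,\qquad q(T):=R(T)^2-|T|/\Delta .
\]
Thus $s+q=1-|T|/\Delta$. Let $e_j:=\exp(2\pi\mathrm{i}j/3)$, with indices taken modulo $3$.

\begin{lemm}[Size and shape]\label{l:shape}
(a) Every triangle has $q\ge0$. Among triangles with $R\le1$, we have $\psi=O(s+q)$, and $\psi=(\frac12+o(1))q$ as $s+q\to0$.

(b) Suppose $T$ is the image of an equilateral triangle of circumradius $\varrho$ under the map $x\mapsto x+ax+b\bar x$, where $|a|,|b|\le\frac14$. Then
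\[
R^2=\varrho^2\big(|1+a|^2+2|b|^2+O(|b|^3)\big),\qquad q=\varrho^2\big(3|b|^2+O(|b|^3)\big).
\]
\end{lemm}

\begin{proof}
(a) We have $q/R^2=1-(2/\Delta)\prod_i\sin\vartheta_i$. This function of the angles is nonnegative and vanishes only for the equilateral triangle, near which it equals $(2+o(1))\psi$. So it is comparable with $\psi$. Also $q/R^2\le s+q$ when $R\le1$.

(b) We may take $\varrho=1$. Relative to the centroid, the vertices are $\mu e_j+\nu\bar e_j$, where $|\mu|=|1+a|$ and $|\nu|=|b|$. Then $|T|/\Delta=|\mu|^2-|\nu|^2$. If $o$ is the circumcentre, then $|\mu e_j+\nu\bar e_j-o|^2=R^2$ for each $j$. Averaging over $j$ gives $R^2=|\mu|^2+|\nu|^2+|o|^2$. The coefficient of $e_j$ gives $\bar\mu\nu=\bar o\mu+o\bar\nu$, so that $|o|=|\nu|+O(|\nu|^2)$.
\end{proof}

Consider the triangular lattice with sites $(i,j)$ at the points $\sqrt3\varrho(ie_0+je_1)$. The site $(i,j)$ is the {\em last corner} of the rhombus whose other corners are $(i-1,j-1)$, $(i,j-1)$ and $(i-1,j)$. The bottom and top edges of this rhombus are parallel to $e_0$, and the left and right edges are parallel to $e_1$. The short diagonal, parallel to $e_2$, cuts it into a {\em lower} triangle, containing the bottom and right edges, and an {\em upper} triangle, containing the left and top edges. Both contain the last corner.

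Suppose each site $x$ is moved to $x+u(x)$, and extend $u$ affinely to each triangle. On a triangle where $u(x)=ax+b\bar x+\text{const}$, define
\[
t:=-2\Re a,\qquad Y_j:=\Im a-2\Im(be_j),\quad j=0,1,2.
\]
Then
\begin{equation}\label{e:Y}
(\Im a)^2+2|b|^2=\tfrac13\textstyle\sum_jY_j^2,\qquad3|b|^2=\tfrac16\sum_{i<j}(Y_i-Y_j)^2 .
\end{equation}
For an edge $[x,y]$ of the lattice, put $g:=(u(y)-u(x))/(y-x)$. The two {\em labels} of the edge are $g^\pm:=\Im g\pm\sqrt3\Re g$. The incoming and outgoing label vectors of a rhombus are
\begin{align*}
\xi^{\rm in}&:=(g^+(\text{left}),\,g^-(\text{bottom}),\,g^+(\text{bottom}),\,g^-(\text{left}));\\
\xi^{\rm out}&:=(g^+(\text{right}),\,g^-(\text{top}),\,g^-(\text{right}),\,g^+(\text{top})).
\end{align*}
Put $\bn:=(-1,-1,1,0)$ and $\bn':=(1,1,0,-1)$.

\begin{lemm}[Passing labels through a rhombus]\label{l:rhomb}
Let $t,Y_j$ refer to the lower triangle of a rhombus, and $t',Y'_j$ to the upper one. Write $\xi^{\rm in}=(\xi_1,\ldots,\xi_4)$. Then
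\begin{equation}\label{e:pass}
\xi^{\rm out}=\xi^{\rm in}+\sqrt3\,t\,\bn+\sqrt3\,t'\,\bn'.
\end{equation}
Up to errors $O(|t|+|t'|)$, we have $(Y_0,Y_1,Y_2)=(\xi_1,\xi_2,\xi_3)$ and $(Y'_0,Y'_1,Y'_2)=(\xi_1,\xi_2,\xi_4)$. With the other three corners fixed, $(t,t')$ is an affine function of the position of the last corner, whose determinant has modulus $1/(2\Delta\varrho^2)$.
\end{lemm}

\begin{proof}
Put $\hat t:=\sqrt3t/2$ and $\hat t':=\sqrt3t'/2$. On the edge of the lower triangle parallel to $e_j$ we have $g=a+be_j$. Since $g^-=-2\Im(ge_1)$ and $g^+=-2\Im(ge_2)$, this edge has
\[
g^-=Y_{j+1}+\hat t,\qquad g^+=Y_{j-1}-\hat t,
\]
and likewise for the upper triangle. Therefore
\begin{align*}
\xi^{\rm in}&=(Y_0'-\hat t',\;Y_1+\hat t,\;Y_2-\hat t,\;Y_2'+\hat t');\\
\xi^{\rm out}&=(Y_0-\hat t,\;Y_1'+\hat t',\;Y_2+\hat t,\;Y_2'-\hat t').
\end{align*}
The common diagonal gives $Y_0+\hat t=Y_0'+\hat t'$ and $Y_1-\hat t=Y_1'-\hat t'$. The first two assertions follow.

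Since $t=-\operatorname{div}u$, its gradient with respect to a vertex is normal to the opposite side and has length $2/(3\varrho)$. So the determinant has modulus $(2/(3\varrho))^2\sin(\pi/3)=1/(2\Delta\varrho^2)$.
\end{proof}

\subsection{Constructing many coverings}

\begin{lemm}[A jump that preserves the normal law]\label{l:jump}
Let $W$ be normal with mean $0$, variance $\sigma^2$ and distribution function $\Phi$. Let $E$ be an independent standard exponential variable. Let $\delta:\R\to(0,\infty)$ be bounded, with Lipschitz constant less than $1$, and put
\[
D(y):=\big(\Phi(y+\delta(y))-\Phi(y)\big)/\Phi'(y).
\]
Define $W^-$ and $W'$ by
\[
W^-+\delta(W^-)=W,\qquad\int_{W^-}^{W'}\frac{dy}{D(y)}=E .
\]
Then $W'$ has the same law as $W$. The conditional density of $W'$ given $W$, evaluated at $W'$, is $e^{-E}/D(W')$.
\end{lemm}

\begin{proof}
The variable $W'$ is finite because $D(y)\le\delta(y)$ for $y\ge0$. The formula for the density is immediate. The distribution function of $W^-$ is $\Phi_-(y):=\Phi(y+\delta(y))$. Put
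\[
S(y):=\Pr[W^-\le y<W']=\int_{-\infty}^y\exp\Big(-\int_x^y\frac{dw}{D(w)}\Big)\,d\Phi_-(x).
\]
Then $S'=\Phi_-'-S/D$ almost everywhere. By the definition of $D$, the function $\Phi_--\Phi$ solves the same equation. The modulus of the difference of two solutions is nonincreasing, and here it vanishes at $-\infty$. So $S=\Phi_--\Phi$, and $\Pr[W'\le y]=\Phi_-(y)-S(y)=\Phi(y)$.
\end{proof}

\begin{prop}[Upper bound for $I$]\label{p:upper}
As $\eps\downarrow0$,
\[
I((1+\eps)\theta)\le2\log(1/\eps)-1+3\sqrt{2\eps}+o(\sqrt\eps).
\]
\end{prop}

\begin{proof}
Put
\[
\varrho:=(1+\eps)^{-1/2},\qquad\sigma^2:=3\eps^{3/2}/\sqrt8,\qquad N:=\lceil\eps^{-4}\rceil,\qquad N_1:=(N+1)^2 .
\]
We construct a random displacement $u$ of the $N_1$ sites with $0\le i,j\le N$.

{\em The construction.} Let $u$ at the site $(0,0)$ be uniform in the unit disc. Give the $2N$ edges along the bottom and left sides independent centred normal labels of variance $\sigma^2$. This determines $u$ on those sides. Now treat the rhombi row by row, from left to right. When we reach a rhombus, its vector $\xi=\xi^{\rm in}$ is known, and we place its last corner by choosing $t$ and $t'$.

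Let $W:=\langle\xi,\bn\rangle/\sqrt3$, and write $\xi_1^2+\xi_2^2+\xi_3^2=W^2+c$. Thus $c$ depends only on the part of $\xi$ orthogonal to $\bn$. Apply Lemma \ref{l:jump}, with a fresh variable $E$ and with
\[
\delta(y):=3\big(\eps-\eps^{1.6}-\min\{(y^2+c)/3,\ \eps^{1.4}\}\big).
\]
Set $t:=(W'-W)/3$. The vector $\xi+\sqrt3t\bn$ is obtained from $\xi$ by replacing the component $W$ with $W'$. Choose $t'$ in the same way from this new vector, using $\bn'$ and the coordinates $1,2,4$.

By Lemma \ref{l:jump}, each of these two steps preserves the law of four independent centred normal variables of variance $\sigma^2$. By \eqref{e:pass} and induction, at every stage the labels along the staircase that separates treated from untreated rhombi are independent with this same normal law. In particular this holds for each incoming vector, and for the labels along each horizontal lattice line.

{\em The result is a covering.} Let $\cG$ be the event that all labels, including the intermediate ones, are at most $\eps^{0.72}$ in modulus, all the variables $E$ are at most $\eps^{-0.04}$, and $\max|u|\le\sqrt N$. At any site, $u$ differs from its value at $(0,0)$ by the sum of two centred normal vectors, each of variance $O(N\sigma^2)$. A union bound therefore gives $\Pr[\cG^c]=o(\eps^2)$.

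Suppose $\cG$ occurs. We have $D(y)\le4\eps$ for $|y|\le2\eps^{0.72}$, so $t=O(\eps^{0.96})$ on every triangle. By Lemma \ref{l:rhomb},
\[
\tfrac13\textstyle\sum_jY_j^2=((W^-)^2+c)/3+O(\eps^{1.68}),
\]
and both sides are $O(\eps^{1.44})$. Since $t\ge-\delta(W^-)/3$, Lemma \ref{l:shape}(b) and \eqref{e:Y} show that each displaced triangle satisfies
\[
R^2/\varrho^2=1-t+\tfrac14t^2+\tfrac13\textstyle\sum_jY_j^2+O(|b|^3)\le1+\eps-\eps^{1.6}+O(\eps^{1.68}).
\]
Thus $R\le1$ for small $\eps$, and so each displaced triangle is covered by the unit discs at its vertices.

The map $x\mapsto x+u(x)$ has derivative within $o(1)$ of the identity, and moves points by at most $\sqrt N$. So it is injective, and its image contains a non-random parallelogram $P$ and is contained in another one, $P^+$, both of area $2\Delta\varrho^2N^2(1+O(\eps^2))$. On $\cG$, the displaced sites lie in $P^+$ and cover $P$. They are at mutual distance at least $1$, and the differences between neighbours are within $o(1)$ of the lattice vectors. Hence the set of displaced sites determines their indices, once we know which of them has index $(0,0)$.

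{\em Its entropy.} Write $x:=y\delta(y)/\sigma^2$ and $x':=\delta(y)^2/\sigma^2$. Then
\[
\log\frac{D(y)}{\delta(y)}=\log\int_0^1e^{-xw-x'w^2/2}dw=-\frac x2-\frac{x'}6+\frac{x^2}{24}+O(|x|^3+|x|x'+x'^2).
\]
The error bound is uniform, since the cumulant generating function of a bounded random vector has bounded third derivatives. Take $y=W'$, which is normal and independent of $c$. Then $\E x=0$, because $\delta$ is even. Both $\E x^2$ and $\E x'$ equal $(9+o(1))\eps^2/\sigma^2$, and the error has mean $O(\eps^{3/4})$. Also $\E\log\delta(W')=\log(3\eps)-\sigma^2/\eps+o(\sqrt\eps)$.

Let $Z$ be the average of $E+\log(D(W')/3)$ over all $2N^2$ triangles. We have shown that
\[
\E Z=1+\log\eps-\frac{\sigma^2}\eps-\frac{9\eps^2}{8\sigma^2}+o(\sqrt\eps)=1+\log\eps-\tfrac32\sqrt{2\eps}+o(\sqrt\eps).
\]
Each term of the average has bounded variance, and so has $Z$. By Cantelli's inequality, the event $\cG\cap\{Z\ge\E Z-\eps\}$ has probability at least a positive constant times $\eps^2$. This event is determined by the vector of displaced sites; let $\Gamma\subset\C^{N_1}$ be the corresponding set. By Lemmas \ref{l:rhomb} and \ref{l:jump}, the density of that vector is at most $\eps^{-O(N)}(2\Delta\varrho^2)^{-N^2}e^{-2N^2Z}$, where the first factor accounts for the two initial sides. Consequently
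\begin{equation}\label{e:vol}
N_1^{-1}\log(|\Gamma|/N_1)\ge\log(2\Delta)+2+2\log\eps-3\sqrt{2\eps}+o(\sqrt\eps).
\end{equation}

{\em Conclusion.} Each point set arises from at most $N_1$ elements of $\Gamma$. Hence
\[
\Pr[\cH_z\text{ covers }P]\ge e^{-z|P^+|/\pi}(z/\pi)^{N_1}|\Gamma|/N_1 .
\]
Put $\lambda:=\pi N_1/|P|=(1+\eps+O(\eps^2))\theta$. By \eqref{e:para},
\[
F(z)-zH(\lambda/z)\le z\Big(\frac{|P^+|}{|P|}-1\Big)+\lambda\Big(1+\log\frac\pi\lambda-\frac1{N_1}\log\frac{|\Gamma|}{N_1}\Big).
\]
Since $F$ is nonincreasing, the supremum in \eqref{e:I} may be restricted to $z\le\lambda$. Also $\pi/\lambda=2\Delta+O(\eps)$. So \eqref{e:vol} gives the asserted bound for $I(\lambda)$. To finish, apply this with $\eps-C\eps^2$ in place of $\eps$, where $C$ is a large constant, and use the monotonicity of $I$.
\end{proof}

\subsection{Integrating over one block}

We turn to the opposite bound. In the rest of the paper we take $\varrho=1$ and set
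\[
p:=1/\eps,\qquad\delta:=p^{-1/10}.
\]
A triangle with $R\le1$ is {\em regular} if $s+q\le\delta$, and {\em irregular} otherwise. Fix $\tau\in[\frac12,2]$ and a continuous function $\varphi:[0,\infty)\to[-1,0]$. Only the case $\tau=1$, $\varphi\equiv0$ is needed for Theorem \ref{t:edge}. For triangles with $R\le1$, define
\[
U_\tau(T):=\begin{cases}s+\tau q&\text{if }T\text{ is regular,}\\\delta/2&\text{otherwise,}\end{cases}
\qquad w(T):=\exp\big(-pU_\tau(T)+\varphi(ps(T))\big).
\]
Note that $w\le1$. Put $\cL(\varphi):=\log\int_0^\infty e^{\varphi(x)-x}dx$.

Let $m\in\N$, and let $M$ be a multiple of $m$. Divide the lattice into {\em blocks} of $M\times M$ rhombi. The sites on the left and bottom sides of a block are {\em incoming}, and its other $M^2$ sites are its {\em own} sites. An assignment of positions in $\C$ to the sites of a block is {\em admissible} if it carries each of the $2M^2$ triangles, with its orientation, to a regular triangle.

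We need labels that behave well under rotation. For an edge, let $\hat g$ be the complex logarithm of the ratio of the displaced edge vector to the original one, and put $\hat g^\pm:=\Im\hat g\pm\sqrt3\Re\hat g$. For an admissible assignment, choose the branches so that the imaginary parts within the block differ by $o(1)$ as $p\to\infty$. A rotation adds a common constant to all these labels.

Cut each side of the block into runs of $m$ consecutive edges. A {\em band} consists of the $m$ labels $\hat g^+$ of one run, or of its $m$ labels $\hat g^-$. Let $K>0$, and let $\gamma:\R\to\R$ be smooth and even, with $\gamma'$ compactly supported, $|\gamma''|\le1$ everywhere, and $\gamma''=1$ on $[-K,K]$. Given labels multiplied by $p^{3/4}$, written $\zeta_\iota$, define
\begin{equation}\label{e:G}
G(\zeta):=\sum_{\text{bands}}\ \frac1{2m}\sum_{\iota,\iota'\text{ in the band}}\gamma(\zeta_\iota-\zeta_{\iota'}).
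\end{equation}
Let $G_{\rm in}$ be this sum over the left and bottom sides, and $G_{\rm out}$ the sum over the right and top sides. The contribution of a side is bounded, and depends only on the positions of the sites on that side.

\begin{lemm}[Block estimate]\label{l:block}
Define $\chi=\chi(p)$ in one of the following two ways.

(i) Suppose $\varphi\equiv0$, fix $0<c<3\sqrt{2\tau}$, and put $\chi:=\log(2\Delta/p^2)-cp^{-1/2}$.

(ii) For general $\varphi$, put $\chi:=\log(2\Delta/p^2)+2\cL(\varphi)+p^{-1/2}$.

\noindent Then there exist $m$, $M$, $\gamma$ and $\kappa\ge0$, not depending on $p$, such that for all large $p$ and all positions of the incoming sites,
\begin{equation}\label{e:block}
\int\exp\big(\kappa(G_{\rm in}-G_{\rm out})\big)\prod_Tw(T)\le e^{\chi M^2}.
\end{equation}
Here the product is over the displaced triangles of the block, and the integral is with respect to Lebesgue measure over the admissible positions of its own sites.
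\end{lemm}

\begin{proof}
{\em Step 1: strips.} By Lemma \ref{l:rhomb}, each of the $4M$ incoming labels is passed through the block along a {\em strip}, consisting of the triangles between two consecutive lattice lines. We index labels by their strips $\iota$. Let $|\iota|$ be the number of triangles in the strip $\iota$, and let $T_j$ be the strip through $T$ parallel to $e_j$. For $x\in\R^{4M}$ define
\[
(Bx)_T:=\pm(x_{T_0}+x_{T_1}-x_{T_2}),\qquad\cQ(x):=\tfrac16\sum_T\sum_{i<j}(x_{T_i}-x_{T_j})^2,
\]
with the sign $-$ for lower triangles and $+$ for upper ones. By \eqref{e:pass}, the outgoing labels $g^\pm$ of the block equal the incoming ones plus $\sqrt3B^\top t$, where $t=(t(T))_T$.

Strips parallel to $e_0$ run from the left side to the right, and those parallel to $e_1$ from the bottom to the top. Those parallel to $e_2$ run from the bottom to the right, or from the left to the top. We record three facts.
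\begin{itemize}
\item[(S1)] Incoming bands are carried to outgoing bands. The strips of a band are parallel and consecutive, and their lengths differ by at most $2m$. The vector $B^\top\mathbf1$ is constant on each band, with value $0$, $1$ or $-1$.
\item[(S2)] Each strip parallel to $e_0$ shares exactly two triangles with each strip parallel to $e_1$.
\item[(S3)] If $y$ sums to zero on each band and $i\ne j$, then $|\sum_Tx_{T_i}y_{T_j}|\le6m\|y\|_\infty\|x\|_1$.
\end{itemize}
For (S3), note that a strip parallel to $e_i$ meets consecutive strips parallel to $e_j$, in two triangles each except possibly for the first and last. So the sum of $y_{T_j}$ along it cancels, apart from at most two incomplete bands.

{\em Step 2: linearization.} In Steps 2 and 3, implied constants may depend on $m$, $M$, $\gamma$ and $\kappa$. Take an admissible assignment, and put $\cE:=\sum_T(q+s^2)$, which is $o(1)$. Rotate the configuration so that the first bottom edge has its original direction, and write it as $x+u(x)$. By Lemma \ref{l:shape}(a), each displaced triangle is within $O(\sqrt\cE)$ of a congruent copy of the original. Since adjacent triangles share an edge, we have $|a|+|b|=O(\sqrt\cE)$ throughout the block. Hence $\hat g=g+O(\cE)$. By Lemma \ref{l:shape}(b), $t=s+O(\cE)$ and $q=(3+o(1))|b|^2$.

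Let $\zeta\in\R^{4M}$ be $p^{3/4}$ times the vector of incoming labels $\hat g^\pm$. It depends only on the incoming positions. Put $E_T:=ps(T)$ and $\Xi:=\sqrt3p^{-1/4}B^\top(E-\mathbf1)$. The function $G$ is Lipschitz, and is unchanged when a constant is added on a band. So (S1) gives
\begin{equation}\label{e:Gout}
G_{\rm in}=G(\zeta),\qquad G_{\rm out}=G(\zeta+\Xi)+O(p^{3/4}\cE).
\end{equation}
By Lemma \ref{l:rhomb}, $Y_j(T)=p^{-3/4}\zeta_{T_j}+O(\sum s+\cE)$. Therefore, by \eqref{e:Y}, for each fixed $\eta>0$ and all large $p$,
\begin{equation}\label{e:Qq}
p^{-3/2}\cQ(\zeta)\le(1+\eta)\textstyle\sum_Tq+O(\sum_Ts^2).
\end{equation}

{\em Step 3: the slacks as coordinates.} Go through the own sites row by row. Given the earlier sites, the admissible positions of the next one lie in a disc of radius $O(\sqrt\delta)$. Consider the slacks of the two triangles of the rhombus of which this site is the last corner. On the disc, their derivative is within $O(\sqrt\delta)$ of a fixed invertible matrix, by Lemmas \ref{l:shape}(b) and \ref{l:rhomb}. So they determine the position of the site. At an admissible assignment, the determinant has modulus $(1+O(\sqrt\cE))/(2\Delta)$.

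Thus the map from admissible positions to $(s(T))_T$ is injective and block triangular. Changing variables, the left side of \eqref{e:block} equals
\[
(2\Delta/p^2)^{M^2}\,\E\Big[\mathbf1_{\rm adm}\exp\Big(\sum_T\varphi(E_T)-\tau p\sum_Tq+\kappa(G_{\rm in}-G_{\rm out})+O(\sqrt\cE)\Big)\Big].
\]
Here the $E_T$ are now independent standard exponential variables, and $\mathbf1_{\rm adm}$ indicates that the slacks $s=E/p$ come from an admissible assignment.

Fix $0<\tau'<\tau$. Use \eqref{e:Gout}, \eqref{e:Qq} and the inequality $\sqrt\cE\le p^{3/4}\cE+p^{-3/4}$. For large $p$ the exponent above is at most
\[
\sum_T\varphi(E_T)-\tau'p^{-1/2}\cQ(\zeta)+\kappa\big(G(\zeta)-G(\zeta+\Xi)\big)+Cp\sum_Ts^2+Cp^{-3/4}.
\]
Admissibility implies $s\le\delta$, so that $Cps^2\le E_T/2$ for large $p$. It follows that $\E[\mathbf1_{\rm adm}(e^{Cp\sum s^2}-1)]=O(1/p)$. Since $G$ and $\varphi$ are bounded, the left side of \eqref{e:block} is at most
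\begin{equation}\label{e:mid}
(2\Delta/p^2)^{M^2}e^{-\tau'p^{-1/2}\cQ(\zeta)+O(p^{-3/4})}\ \E\exp\Big(\sum_T\varphi(E_T)+\kappa\big(G(\zeta)-G(\zeta+\Xi)\big)\Big).
\end{equation}
Taking $\kappa=0$ proves case (ii).

Now let $\varphi\equiv0$, and put $h:=\nabla G(\zeta)$. The vector $\Xi$ has mean zero and covariance $3p^{-1/2}B^\top B$. The Hessian of $G$ couples only strips of the same band, and distinct strips of a band have no triangle in common. By Taylor's theorem, uniformly in $\zeta$, the expectation in \eqref{e:mid} equals
\[
1+\tfrac32p^{-1/2}\Big(\kappa^2\|Bh\|_2^2-\kappa\sum_\iota|\iota|\,\partial_\iota^2G(\zeta)\Big)+O(p^{-3/4}).
\]
It therefore suffices to choose the parameters so that, for all $\zeta\in\R^{4M}$,
\begin{equation}\label{e:det}
-\tau'\cQ(\zeta)+\tfrac32\kappa^2\|Bh\|_2^2-\tfrac32\kappa\sum_\iota|\iota|\,\partial_\iota^2G(\zeta)\le-cM^2-1 .
\end{equation}

{\em Step 4: proof of \eqref{e:det}.} In this step, implied constants may depend on $m$, $\gamma$, $\kappa$ and $\tau'$, but not on $M$ or $\zeta$. Write $\langle x,y\rangle_*:=\sum_\iota|\iota|x_\iota y_\iota$, with norm $\|\cdot\|_*$.

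Adding a constant to $\zeta$ does not affect \eqref{e:det}, so assume that $\zeta$ sums to zero over the strips parallel to $e_0$. By (S2), $\sum_T(\zeta_{T_0}^2+\zeta_{T_1}^2)=\sum_T(\zeta_{T_0}-\zeta_{T_1})^2$. Also $\zeta_{T_2}^2\le2(\zeta_{T_2}-\zeta_{T_0})^2+2\zeta_{T_0}^2$. Hence
\begin{equation}\label{e:korn}
\|\zeta\|_*^2\le18\cQ(\zeta),\qquad\|\zeta\|_1\le\sqrt{72M\cQ(\zeta)} .
\end{equation}

We have $h_\iota=m^{-1}\sum_{\iota'}\gamma'(\zeta_\iota-\zeta_{\iota'})$, where $\iota'$ runs over the band of $\iota$. So $h$ is bounded and sums to zero on each band, and (S3) gives $\|Bh\|_2^2=\|h\|_*^2+O(M)$.

Within a band, $|h_\iota-h_{\iota'}|\le|\zeta_\iota-\zeta_{\iota'}|$. So on each band, the Euclidean norm of $h$ is at most that of $\zeta$ minus its mean over the band. Define $y$ on each band to be this centred vector, multiplied by the number in $[0,1]$ that makes its norm equal to that of $h$. Then $y$ is bounded and sums to zero on each band. On each band, $\sum\zeta_\iota y_\iota\ge\sum y_\iota^2=\sum h_\iota^2$. By (S1),
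\[
\langle\zeta,y\rangle_*\ge\|h\|_*^2-O(M+\|\zeta\|_1),\qquad\|y\|_*^2=\|h\|_*^2+O(M).
\]
The bilinear form of $\cQ$ is $\cQ(x,y)=\frac13\langle x,y\rangle_*-\frac16\sum_T\sum_{i\ne j}x_{T_i}y_{T_j}$. By (S3),
\[
\cQ(\zeta)\ge2\cQ(\zeta,y)-\cQ(y)\ge\tfrac13\|h\|_*^2-O(M+\|\zeta\|_1).
\]
Thus
\begin{equation}\label{e:Bh}
\|Bh\|_2^2\le3\cQ(\zeta)+O(M+\|\zeta\|_1).
\end{equation}

Next, $\partial^2_\iota G=m^{-1}\sum_{\iota'\ne\iota}\gamma''(\zeta_\iota-\zeta_{\iota'})$. Each term of this sum is at least $-1$, and equals $1$ unless $|\zeta_\iota|$ or $|\zeta_{\iota'}|$ exceeds $K/2$. Since $\sum_\iota|\iota|=6M^2$, we obtain from (S1) that
\begin{equation}\label{e:lap}
\sum_\iota|\iota|\,\partial_\iota^2G\ge6M^2(1-1/m)-4\sum_\iota|\iota|\,\mathbf1\{|\zeta_\iota|>K/2\}-O(M).
\end{equation}
The last sum is at most $4\|\zeta\|_*^2/K^2$. By \eqref{e:korn}, \eqref{e:Bh} and \eqref{e:lap}, the left side of \eqref{e:det} is at most
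\[
-\Big(\tau'-\frac92\kappa^2-\frac{432\kappa}{K^2}\Big)\cQ(\zeta)-9\kappa\Big(1-\frac1m\Big)M^2+O\big(M+\sqrt{M\cQ(\zeta)}\big).
\]
Since $c<3\sqrt{2\tau}$, we can choose $\kappa$ and $\tau'$ with $9\kappa>c$ and $\frac92\kappa^2<\tau'<\tau$. Choose $m$ with $9\kappa(1-1/m)>c$, and choose $K$ so that the first bracket is positive. The expression is then at most $-9\kappa(1-1/m)M^2+O(M)$. So \eqref{e:det} holds for large $M$.
\end{proof}

\subsection{From blocks to arbitrary coverings}

For a planar set $Q$, let $Q^{(x)}$ be the set of its points at distance at least $x$ from its complement. For bounded $Q$, let $\Pi_Q$ be the measure on finite subsets of $Q$ which, on sets of $j$ points, is Lebesgue measure on $Q^j$ divided by $j!$. Its total mass is $e^{|Q|}$, and it factorizes over disjoint regions. We ignore the null set of configurations that are not in general position.

Suppose a finite set $\X\subset Q$ covers $Q^{(1)}$, and $x\in Q^{(3)}$. Any half-plane containing $x$, or disc of radius greater than $1$ containing $x$, has in its interior a closed unit disc with centre in $Q^{(1)}$, and hence a point of $\X$. It follows that
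\begin{equation}\label{e:del}
\begin{gathered}
\text{the Delaunay triangles of }\X\text{ cover }Q^{(3)},\\
\text{and those that meet }Q^{(3)}\text{ have }R\le1 .
\end{gathered}
\end{equation}

Now let $Q$ be a square of side $L$. The {\em cells} of $\X\subset Q$ are its Delaunay triangles with $R\le1$ and circumcentre in $Q^{(1)}$. Their circumdiscs lie in $Q$, so points added outside $Q$ do not affect them. Define
\[
\mathcal Z_L:=\int\mathbf1\{\X\text{ covers }Q^{(1)}\}\prod_{\text{cells }T}w(T)\ \Pi_Q(d\X).
\]
Call $\X$ {\em regular} if it covers $Q^{(1)}$ and all its cells are regular.

We use the rigidity theorem of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM}, which extends work of John \cite{John} and was applied to random lattices in \cite{HMR}. It says that for a Lipschitz map $\Theta$ from a square to $\R^2$, there is a rotation $O$ with $\int|\nabla\Theta-O|^2\le C\int\dist(\nabla\Theta,SO(2))^2$. The integrals are over the square, and $C$ is an absolute constant.

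\begin{lemm}[Regular configurations are pieces of the lattice]\label{l:patch}
Let $p$ be large, let $p^{1/4}\le L\le p$, and let $\X\subset Q$ be regular. There exist a set $S$ of lattice sites, containing the origin, and a bijection from $S$ to $\X\cap Q^{(6)}$ that carries each lattice triangle with vertices in $S$, with its orientation, to a cell. Moreover $S$ has diameter $O(L)$, only $O(L)$ of its sites have a neighbour outside $S$, and $\#S\ge L^2/(2\Delta)-O(L)$.
\end{lemm}

\begin{proof}
Let $\Omega$ be the interior of $Q^{(3)}$. By \eqref{e:del}, every Delaunay triangle meeting $\Omega$ is a cell. So it is within $O(\sqrt\delta)$ of an equilateral triangle of circumradius $1$, and exactly six cells meet at each point of $\X\cap\Omega$.

Map one of these cells affinely onto a lattice triangle, preserving orientation, and continue across edges. Since $\Omega$ is simply connected and six triangles meet at each vertex, this defines a continuous piecewise affine map $\Theta:\Omega\to\C$. It satisfies $\dist(\nabla\Theta,SO(2))=O(\sqrt\delta)$.

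On a unit square in $\Omega$, the gradient $\nabla\Theta$ varies by $O(\sqrt\delta)$. Such a square is joined to $\Omega$ by $O(\log L)$ nested squares, each at most twice as wide as the one before. The rotations given by the rigidity theorem for consecutive squares differ by $O(\sqrt\delta)$. Hence $\nabla\Theta$ is everywhere within $O(\sqrt\delta\log L)=o(1)$ of a single rotation. As $\Omega$ is convex, $\Theta$ changes all distances by a factor $1+o(1)$. In particular it is injective.

Let $S:=\Theta(\X\cap Q^{(6)})$, translated so as to contain the origin. The six cells at a point of $\X\cap Q^{(6)}$ lie in $\Omega$, and are mapped onto the six lattice triangles at its image. With injectivity, this gives the bijection. The bound on the diameter is clear. A site with a neighbour outside $S$ comes from a point of $Q^{(6)}\setminus Q^{(8)}$, and there are $O(L)$ such points because they are at mutual distance at least $1$.

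Finally, the cells meeting $Q^{(8)}$ have their vertices in $Q^{(6)}$ and have area at most $\Delta$. Each vertex lies in six cells, so $6\,\#S\ge3|Q^{(8)}|/\Delta$.
\end{proof}

\begin{lemm}[Bound for a square]\label{l:square}
Let $\chi$ be as in Lemma \ref{l:block}. Put $\ell:=p^{1/4}$ and $L_0:=\ell\lceil p^{0.3}\rceil$. As $p\to\infty$,
\[
2\Delta L_0^{-2}\log\mathcal Z_{L_0}\le\chi+o(p^{-1/2}).
\]
\end{lemm}

\begin{proof}
Let $\mathcal Z_L^{\rm reg}$ be the contribution to $\mathcal Z_L$ from regular configurations. We first show that for $p^{1/4}\le L\le p$,
\begin{equation}\label{e:reg}
\log\mathcal Z^{\rm reg}_L\le\chi L^2/(2\Delta)+O(L\log p).
\end{equation}
The set $S$ of Lemma \ref{l:patch} is determined by the $O(L)$ lattice edges that leave it. So there are $e^{O(L\log L)}$ choices for $S$. The points outside $Q^{(6)}$ contribute a factor $e^{O(L)}$. It remains to fix $S$ and integrate over the positions of its sites.

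Call a block {\em complete} if all its sites are in $S$. Every site is an own site of exactly one block, and this block is complete for all but $O(L)$ sites of $S$. Keep only the admissibility conditions and the weights $w(T)$ of the complete blocks. Insert the factor $\exp(\kappa(G_{\rm in}-G_{\rm out}))$ for each of them. A side shared by two complete blocks is outgoing for one and incoming for the other, and only $O(L)$ sides are unshared. So the product of the inserted factors is $e^{O(L)}$, and so is its reciprocal.

Order the blocks row by row, and integrate out their own sites in the reverse order. The incoming sites of a block belong to earlier blocks. So by Lemma \ref{l:block}, each complete block gives a factor at most $e^{\chi M^2}$. Each of the other $O(L)$ sites gives a factor at most $L^2$. Since $\chi<0$ and $|\chi|=O(\log p)$, the lower bound on $\#S$ yields \eqref{e:reg}.

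An irregular cell has $w\le e^{-p\delta/2}$, and $p\delta=p^{0.9}$. Hence $\mathcal Z_\ell-\mathcal Z_\ell^{\rm reg}\le\exp(\ell^2-p^{0.9}/2)$. As $\ell^2|\chi|=O(p^{1/2}\log p)$, we deduce that
\begin{equation}\label{e:small}
\log\mathcal Z_\ell\le\chi\ell^2/(2\Delta)+O(\ell\log p).
\end{equation}

Now divide a square of side $L_0$ into squares of side $\ell$. If a configuration has an irregular cell, the circumcentre of this cell lies in one of the small squares. Keep the weight of this cell, together with the covering conditions and the weights of the cells of all the other small squares. By \eqref{e:small},
\begin{align*}
\mathcal Z_{L_0}-\mathcal Z_{L_0}^{\rm reg}&\le(L_0/\ell)^2\exp(\ell^2-p^{0.9}/2)\,\mathcal Z_\ell^{(L_0/\ell)^2-1}\\
&\le\exp\big(\chi L_0^2/(2\Delta)-p^{0.9}/2+O(p^{0.85}\log p)\big).
\end{align*}
So \eqref{e:reg} holds with $\mathcal Z_{L_0}$ in place of $\mathcal Z_{L_0}^{\rm reg}$. Since $L_0\sim p^{0.55}$, the result follows.
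\end{proof}

\subsection{Conclusion of the proofs}

Let $A$, $r_n$ and $\cT_n$ be as in Theorem \ref{t:crystal}. Dilate by $1/r_n$, so that the discs have radius $1$ and the domain becomes a set $A_n$ of area $2\Delta n/(1+\eps)$. We keep the notation $\cT_n$ for the dilated triangles. Let $\cG_n:=\{R_n\le r_n\}$.

A triangulation of $n$ points has at most $2n$ triangles. On $\cG_n$, the triangles of $\cT_n$ cover $A_n^{(3)}$, by \eqref{e:del}, and each has area at most $\Delta$. Hence on $\cG_n$,
\begin{equation}\label{e:count}
\frac{2n}{1+\eps}-o(n)\le\#\cT_n\le2n,\qquad\sum_{T\in\cT_n}(s+q)\le2n-\frac{|A_n^{(3)}|}\Delta\le2n\eps+o(n).
\end{equation}
Define
\begin{equation}\label{e:Sigma}
\Sigma_\tau:=\sum_{T\in\cT_n}(s+q-U_\tau)=(1-\tau)\sum_{\rm regular}q+\sum_{\rm irregular}(s+q-\delta/2).
\end{equation}

\begin{lemm}[Exponential moment]\label{l:moment}
With $\chi$ as in Lemma \ref{l:block}, we have as $\eps\downarrow0$ that
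\[
\limsup_{n\to\infty}\frac1n\log\E\Big[\mathbf1_{\cG_n}\exp\Big(p\Sigma_\tau+\sum_{T\in\cT_n}\varphi(ps)\Big)\Big]\le1+\chi-\log(2\Delta)+o(\sqrt\eps).
\]
\end{lemm}

\begin{proof}
By \eqref{e:count}, the random variable is at most $e^{2n+o(n)}\mathbf1_{\cG_n}\prod_{T\in\cT_n}w(T)$. The law of the dilated sample is at most $n!\,|A_n|^{-n}\Pi_{A_n}$. Pack $A_n$ with squares of side $L_0$, leaving out an area $o(n)$. The cells of these squares are distinct members of $\cT_n$, and $w\le1$. By Lemma \ref{l:square}, the expectation is therefore at most
\[
n!\,|A_n|^{-n}\exp\Big(2n+\frac n{1+\eps}\big(\chi+o(\sqrt\eps)\big)+o(n)\Big).
\]
Since $\eps|\chi|=o(\sqrt\eps)$, Stirling's formula completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:edge}]
Apply Lemma \ref{l:moment} with $\tau=1$ and $\varphi\equiv0$, taking $\chi$ from case (i) with $c$ arbitrarily close to $3\sqrt2$. Since $\Sigma_1\ge0$, Theorem \ref{t:all} gives
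\[
-I((1+\eps)\theta)\le1-2\log(1/\eps)-3\sqrt{2\eps}+o(\sqrt\eps).
\]
Proposition \ref{p:upper} is the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crystal}]
The first inequality in \eqref{e:angles} follows from \eqref{e:count}. For the second, take $\varphi\equiv0$ in Lemma \ref{l:moment} and divide by $\Pr[\cG_n]$. By Theorems \ref{t:all} and \ref{t:edge}, for each fixed $\tau$,
\[
\limsup_{n\to\infty}n^{-1}\log\E[e^{p\Sigma_\tau}\mid\cG_n]\le\big(3\sqrt2(1-\sqrt\tau)+o(1)\big)\sqrt\eps .
\]
Fix a small $x>0$, and let $\eps$ be sufficiently small in terms of $x$. By Markov's inequality, with conditional probability tending to $1$,
\[
\Sigma_\tau\le\big(3\sqrt2(1-\sqrt\tau)+x^2\big)n\eps^{3/2}\qquad\text{for }\tau\in\{1-x,\,1,\,1+x\}.
\]
The last sum in \eqref{e:Sigma} is at least $\frac12\sum_{\rm irregular}(s+q)$, and in particular is nonnegative. So the cases $\tau=1$ and $\tau=1\pm x$ give, respectively,
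\[
\sum_{\rm irregular}(s+q)\le2x^2n\eps^{3/2},\qquad\sum_{\rm regular}q=\Big(\frac3{\sqrt2}+O(x)\Big)n\eps^{3/2}.
\]
By Lemma \ref{l:shape}(a), it follows that $\sum_T\psi(T)=(3/(2\sqrt2)+O(x))n\eps^{3/2}$. This proves \eqref{e:angles}.

For \eqref{e:radii}, let $x$ be small and of either sign, and put $\varphi:=x\phi-|x|\|\phi\|_\infty$. Apply Lemma \ref{l:moment} with $\tau=1$ and with $\chi$ from case (ii). As $\eps\downarrow0$,
\[
\limsup_{n\to\infty}n^{-1}\log\E\Big[\exp\Big(\sum_{T\in\cT_n}\varphi(ps)\Big)\Bigm|\cG_n\Big]\le2\cL(\varphi)+o(1).
\]
Also $\cL(\varphi)=\int_0^\infty\varphi(y)e^{-y}dy+O(x^2)$. Let $\eps$ be sufficiently small in terms of $x$. By Markov's inequality and \eqref{e:count}, with conditional probability tending to $1$,
\[
x\Big(\frac1{2n}\sum_{T\in\cT_n}\phi(ps)-\int_0^\infty\phi(y)e^{-y}dy\Big)\le O(x^2).
\]
Using both signs of $x$, and taking $|x|$ small, we obtain \eqref{e:radii}.
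\end{proof}

\end{document}
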